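\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rt}{\mathbf{RT}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Ramsey-Tur\'an Lower Bounds Without Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey-Tur\'an number $\rt_r(n,K_{r+s},o(n))$ measures how many edges a $K_{r+s}$-free graph on $n$ vertices can have if all of its $K_r$-free vertex sets are of size $o(n)$. Its known lower bounds for $2\le s\le r$, due to Balogh and Lenz and to Liu, Reiher, Sharifzadeh, and Staden, rest on the isoperimetric inequality for high dimensional spheres.

We give a short, self-contained proof that this number is at least $\min\{\frac{s-1}{4r},\frac18\}n^2-o(n^2)$, which contains the main theorem of Balogh and Lenz. The vertices of our graph are words over an $r$-letter alphabet, and almost all of its edges come from one random bilinear form. The proof uses a union bound, a variance estimate, and convexity in the plane.
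\end{abstract}

\section{Introduction}\label{secintro}

The \emph{$K_r$-independence number} $\alpha_r(G)$ of a graph $G$ is the size of a largest vertex set spanning no $K_r$. Among the $H$-free graphs $G$ with $n$ vertices and $\alpha_r(G)\le m$, the largest number of edges is denoted by $\rt_r(n,H,m)$. We are interested in
\[
\theta_r(K_t)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\rt_r(n,K_t,\epsilon n)}{n^2},
\]
which exists by \cite{ehsss}. As usual, $\rt_r(n,K_t,o(n))$ stands for $\theta_r(K_t)n^2+o(n^2)$.

For $r=2$ all these numbers are known. Odd cliques were treated by Erd\H{o}s and S\'os~\cite{es}. The value $\theta_2(K_4)=\frac18$ combines an upper bound of Szemer\'edi~\cite{sz} with a construction of Bollob\'as and Erd\H{o}s~\cite{be} on a high dimensional sphere, and the other even cliques were settled by Erd\H{o}s, Hajnal, S\'os, and Szemer\'edi~\cite{ehss}. The survey~\cite{ss} describes this development.

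For general $r$, Erd\H{o}s, Hajnal, Simonovits, S\'os, and Szemer\'edi~\cite{ehsss} showed that
\begin{equation}\label{upper}
\theta_r(K_{r+s})\le\frac{s-1}{4r}\qquad\text{for } 2\le s\le\min\{5,r\}.
\end{equation}
Balogh and Lenz first proved that $\theta_r(K_{r+2})$ is positive~\cite{bl1}, and then obtained the following bound, which meets \eqref{upper} in infinitely many cases.

\begin{theorem}[Balogh and Lenz~\cite{bl2}]\label{blthm}
If $2\le s\le r$ and $\ell$ is a positive integer with $\lceil r2^{-\ell}\rceil<s$, then $\theta_r(K_{r+s})\ge2^{-\ell-2}$.
\end{theorem}

The strongest bound comes from the smallest such $\ell$. (The statement in \cite{bl2} says ``largest'', but the construction there uses the smallest.) The proof in \cite{bl2} builds a hypergraph on a product of $\ell$ spheres, takes a sparse random blowup of it, and passes to the shadow graph. Its independence estimate relies on embedding lemmas from \cite{bl1}.

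The closest work to ours is that of Liu, Reiher, Sharifzadeh, and Staden~\cite[Theorem~1.1]{lrss}. Using a single complex sphere, they proved that $\theta_r(K_{r+s})\ge\frac{s-1}{4r}$ when $s-1\le r/2$. This implies Theorem~\ref{blthm} except when $r$ is odd and $\ell=1$. Their proof avoids hypergraphs. It still needs the isoperimetric inequality, estimates for the measure of caps, and a partition of the sphere into small cells of equal measure.

In this note we obtain both lower bounds from one finite construction, with none of these tools.

\begin{theorem}\label{main}
If $2\le s\le r$, then $\theta_r(K_{r+s})\ge p/4$, where $p=\min\left\{\frac{s-1}{r},\frac12\right\}$.
\end{theorem}

Theorem~\ref{blthm} follows at once, since its hypotheses give $2^{-\ell}\le\frac{s-1}{r}$ and $2^{-\ell}\le\frac12$. The values in Theorem~\ref{main} are those of \cite{lrss} for $s-1\le r/2$ and those of \cite{bl2} otherwise, so our contribution is the proof.

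Several ingredients are borrowed. The two-part shape of the graph is that of Bollob\'as and Erd\H{o}s, and Lemma~\ref{free} is a many-point form of their rhombus argument. Joining approximate rotations by roots of unity inside the parts, and using a sector of the complex plane between the parts, are ideas of \cite{lrss}. Concentration in Hamming space was used by Alon and Krivelevich~\cite{ak} to construct $K_{r+1}$-free graphs with small $K_r$-independence number, whose existence goes back to Erd\H{o}s and Rogers~\cite{er}. The step we add is to replace the inner product by a random bilinear form, which lets the whole construction live in Hamming space.

Section~\ref{secconstruction} defines the graph, Section~\ref{secproof} checks its properties, and Section~\ref{secend} discusses the limits of the method.

\section{Construction}\label{secconstruction}

Fix $r$, $s$, and $p$ as in Theorem~\ref{main}, and let $0<\epsilon<p/2$. It is enough to find one $K_{r+s}$-free graph $G$, on any number $N\ge1$ of vertices, such that
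\begin{equation}\label{goal}
|E(G)|\ge(p-2\epsilon)\frac{N^2}{4}\qquad\text{and}\qquad\alpha_r(G)\le\epsilon N.
\end{equation}
Indeed, for large $n$ we can blow up each vertex of $G$ into an independent set of size $\lfloor n/N\rfloor$ and add isolated vertices to reach order $n$. The result is $K_{r+s}$-free, has at least $(p-2\epsilon)n^2/4-O(n)$ edges, and has $K_r$-independence number at most $\epsilon n+N\le2\epsilon n$. Letting $\epsilon\to0$ gives the theorem.

Let $R\subseteq\CC$ be the set of $r$-th roots of unity. Let $g$ be a standard complex Gaussian variable, so $g$ has density $\pi^{-1}e^{-|z|^2}$. We record two elementary facts.
\begin{itemize}
\item[(P1)] For $t\ge0$ we have $\PP(|g|>t)=e^{-t^2}$. If $g_1,\dots,g_m$ are independent copies of $g$ and $a\in\CC^m$, then $\sum_j a_jg_j$ is distributed as $\|a\|g$, where $\|\cdot\|$ is the Euclidean norm.
\item[(P2)] For any $z\in\CC$, an open sector with apex $0$ and angle $2\pi q$ contains $\zeta z$ for at most $\lceil qr\rceil$ elements $\zeta\in R$.
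\end{itemize}
Define
\[
C=\{z\ne0: 0<\arg z<2\pi p\},\qquad
C_\delta=\{z: z+w\in C\text{ whenever }|w|\le\delta\}.
\]
The sector $C$ is convex because $p\le\frac12$. The set $C_\delta$ is an intersection of translates of $C$, so it is convex too. Since $\PP(g\in C)=p$ and $C_\delta$ increases to $C$ as $\delta\to0$, we may fix $\delta>0$ with $\PP(g\in C_\delta)\ge p-\epsilon$.

Let $k$ be large in terms of $r$, $\epsilon$, and $\delta$, and put $h=\lfloor k^{3/5}\rfloor$. In particular, $3h<k$. Let $X=R^k\subseteq\CC^k$, and write $d(x,y)$ for the number of coordinates in which $x$ and $y$ differ. For a complex $k\times k$ matrix $M$, to be chosen in Lemma~\ref{matrix}, consider the bilinear form
\[
F(x,y)=\frac1k\sum_{i,j=1}^kM_{ij}x_iy_j\qquad(x,y\in\CC^k).
\]

The vertex set of $G$ consists of two disjoint copies $U$ and $V$ of $X$, so $N=2|X|$. The edges are as follows.
\begin{itemize}
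\item Vertices $x,y$ in the same part are adjacent if $d(y,\zeta x)\le h$ for some $\zeta\in R\setminus\{1\}$.
\item Vertices $x\in U$ and $y\in V$ are adjacent if $F(x,y)\in C_\delta$.
\end{itemize}
The first rule is symmetric, as $d(y,\zeta x)=d(x,\zeta^{-1}y)$. It creates no loops, as $d(x,\zeta x)=k$ for $\zeta\ne1$. We write $\Gamma$ for the graph that it defines on $X$.

The role of $M$ is to make $F$ negligible on pairs of vectors from the set
\[
D=\{x-y: x,y\in X,\ d(x,y)\le h\}
\]
of permitted errors. The ordinary product $\sum_i x_iy_i$ would not do. Its typical size on $X\times X$ is $\sqrt k$, it reaches order $h$ on $D\times D$, and we need $h$ to be much larger than $\sqrt k$ to make $\alpha_r(\Gamma)$ small.

\section{Verifying properties of $G$}\label{secproof}

We first choose $M$ so that $G$ has enough edges. We then exclude $K_{r+s}$, and finally bound $\alpha_r(G)$.

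\subsection{The number of edges of $G$}

\begin{lemma}\label{matrix}
There is a matrix $M$ such that
\begin{itemize}
\item[(i)] $F(x,y)\in C_\delta$ for at least $(p-2\epsilon)|X|^2$ pairs $(x,y)\in X^2$;
\item[(ii)] $|F(u,v)|\le\delta$ for all $u,v\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the entries of $M$ be independent copies of $g$. By (P1), for fixed vectors $u,v$ the value $F(u,v)$ is distributed as $k^{-1}\|u\|\|v\|g$.

Vectors in $X$ have norm $\sqrt k$. Hence the proportion $Z$ of pairs $(x,y)\in X^2$ with $F(x,y)\in C_\delta$ satisfies $\EE Z=\PP(g\in C_\delta)\ge p-\epsilon$.

Vectors in $D$ have norm at most $2\sqrt h$. Each of them is a sum of $h$ vectors $(\zeta-\eta)e_i$, where $\zeta,\eta\in R$ and $e_i$ is a standard basis vector, so $|D|\le(r^2k)^h$. By (P1), the probability that (ii) fails is at most
\[
(r^2k)^{2h}\exp\left(-\frac{\delta^2k^2}{16h^2}\right)
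\le\exp\left(2k^{3/5}\log(r^2k)-\frac{\delta^2k^{4/5}}{16}\right)\le\epsilon.
\]
Let $Y$ be the indicator of (ii). As $Z\le1$, we get $\EE(YZ)\ge p-2\epsilon>0$. Any outcome with $YZ\ge p-2\epsilon$ satisfies both (i) and (ii).
\end{proof}

Fix such an $M$. Since $|X|=N/2$, part (i) is the edge bound in \eqref{goal}.

\subsection{$G$ is $K_{r+s}$-free}

Up to errors from $D$, a clique inside one part consists of rotations of a single vector.

\begin{lemma}\label{cliques}
Every clique $A$ of $\Gamma$ can be written as $\{\zeta x+u_\zeta:\zeta\in I\}$, where $x\in X$, $I\subseteq R$, $|I|=|A|$, and all $u_\zeta\in D$. In particular, $|A|\le r$.
\end{lemma}

\begin{proof}
Fix $x\in A$. Each $a\in A$, including $x$, satisfies $d(a,\zeta_ax)\le h$ for some $\zeta_a\in R$. We only have to check that the $\zeta_a$ are distinct. Suppose that $\zeta_a=\zeta_b$ with $a\ne b$, so that $d(a,b)\le2h$. Since $ab$ is an edge, $d(b,\eta a)\le h$ for some $\eta\in R\setminus\{1\}$. Then $k=d(a,\eta a)\le3h$, a contradiction.
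\end{proof}

\begin{lemma}\label{free}
The graph $G$ contains no $K_{r+s}$.
\end{lemma}

\begin{proof}
Suppose that $A\subseteq U$ and $B\subseteq V$ together form a clique of size $r+s$. Transposing $M$ exchanges the two parts and preserves Lemma~\ref{matrix}(ii), so we may assume $|A|\ge|B|$. By Lemma~\ref{cliques}, write
\[
A=\{\zeta x+u_\zeta:\zeta\in I\},\qquad B=\{\eta y+v_\eta:\eta\in J\}.
\]
Here $|I|\ge\frac{r+s}{2}\ge\frac r2+1>\lceil r/2\rceil$ and $|J|=r+s-|I|\ge s$.

By (P2), the set $I$ lies in no open half-plane bounded by a line through $0$. Hence $0$ is in the convex hull of $I$, say $\sum_{\zeta\in I}\lambda_\zeta\zeta=0$ with $\lambda_\zeta\ge0$ and $\sum\lambda_\zeta=1$. If we average $A$ with these weights, then $x$ cancels:
\[
u:=\sum_{\zeta\in I}\lambda_\zeta(\zeta x+u_\zeta)=\sum_{\zeta\in I}\lambda_\zeta u_\zeta.
\]
Let $\eta\in J$. The vertex $\eta y+v_\eta$ is adjacent to all of $A$, so the first expression for $u$ and the convexity of $C_\delta$ give $F(u,\eta y+v_\eta)\in C_\delta$. The second expression and Lemma~\ref{matrix}(ii) give $|F(u,v_\eta)|\le\delta$. Therefore
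\[
\eta F(u,y)=F(u,\eta y+v_\eta)-F(u,v_\eta)\in C\qquad\text{for every }\eta\in J.
\]
Now (P2), with $z=F(u,y)$, yields $|J|\le\lceil pr\rceil\le s-1$, a contradiction.
\end{proof}

\subsection{The $K_r$-independence number of $G$}

\begin{lemma}\label{indep}
$\alpha_r(\Gamma)\le\frac{4rk}{h^2}|X|$.
\end{lemma}

\begin{proof}
Let $S\subseteq X$ have size $\sigma|X|$ with $\sigma>4rk/h^2$. Put $f(x)=\min_{y\in S}d(x,y)$, and let $x$ and $x'$ be independent uniform elements of $X$.

Changing one coordinate changes $f$ by at most $1$. So the $k$ martingale differences
\[
\EE[f(x)\mid x_1,\dots,x_i]-\EE[f(x)\mid x_1,\dots,x_{i-1}]
\]
have absolute value at most $1$. They are orthogonal and sum to $f(x)-\EE f$, which gives the standard bound $\operatorname{Var}f\le k$.

Let $\tau=\PP(f(x)>h/2)$. With probability $2\sigma\tau$, one of $f(x),f(x')$ is $0$ and the other exceeds $h/2$. Thus
\[
2\sigma\tau\cdot\frac{h^2}{4}\le\EE\left[(f(x)-f(x'))^2\right]=2\operatorname{Var}f\le2k,
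\]
and so $\tau<1/r$. Each of the $r$ vectors $\zeta x$ with $\zeta\in R$ is uniform in $X$. By the union bound, some $x\in X$ has $f(\zeta x)\le h/2$ for all $\zeta\in R$. Choose $y_\zeta\in S$ with $d(y_\zeta,\zeta x)\le h/2$. For $\zeta\ne\eta$ we have
\[
d(y_\eta,\eta\zeta^{-1}y_\zeta)\le d(y_\eta,\eta x)+d(\zeta x,y_\zeta)\le h,
\]
so $y_\zeta$ and $y_\eta$ are adjacent, and in particular distinct. Hence $S$ spans a $K_r$.
\end{proof}

Since $k/h^2\to0$ as $k\to\infty$, we obtain $\alpha_r(G)\le2\alpha_r(\Gamma)\le4rkN/h^2\le\epsilon N$. This establishes \eqref{goal} and finishes the proof of Theorem~\ref{main}, and with it that of Theorem~\ref{blthm}.

\section{Concluding Remarks}\label{secend}

By \eqref{upper}, Theorem~\ref{main} is sharp whenever $s\le5$ and $s-1\le r/2$. For example, it recovers $\theta_4(K_6)=\frac1{16}$ and $\theta_4(K_7)=\frac18$ from \cite{bl2}, and $\theta_3(K_5)=\frac1{12}$ from \cite{lrss}.

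The restriction $p\le\frac12$ was used only to make the sector $C$ convex, but the averaging in Lemma~\ref{free} depends on that convexity. The first case affected is
\[
\frac18\le\theta_3(K_6)\le\frac16,
\]
which to our knowledge is still open.

Our graph is not explicit, because $M$ is chosen at random. Also, Lemma~\ref{indep} gives only $\alpha_r(G)=O(N(\log N)^{-1/5})$. This does not affect $\theta_r$, but for $r=2$ the sphere is known to give a much smaller independence number~\cite{flz}. How small can $\alpha_r$ be made in a construction on Hamming space?

\end{document}
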